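\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Gen}{Gen}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The connectivity of the rank graph]{A short proof of the connectivity of the rank graph of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank graph of a finite group $G$ records which pairs of elements lie together in a generating set of the least possible size $d(G)$. Lucchini and Nemmi proved that it is connected when $d(G)\geq3$, and that so is the analogous graph defined by generating sets of any size $d\geq\max\{3,d(G)\}$. We give a shorter proof of their theorem. It uses two of the published results on which the original proof rests, and needs no probabilistic estimates, no theory of crowns, no results on primitive permutation groups and no counting of complements.
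\end{abstract}

\maketitle

\section{Introduction}

Many questions on the generation of a finite group $G$ are best phrased in terms of graphs. The most studied example is the \emph{generating graph}, in which two elements are adjacent when they generate $G$. Its non-isolated vertices are conjectured to form a single component. Crestani and Lucchini proved this for soluble groups \cite{CLsol} and for direct powers of simple groups \cite{CLpow}, and Burness, Guralnick and Harper \cite{BGH} proved it for groups whose proper quotients are all cyclic.

Write $d(G)$ for the least size of a generating set of $G$. If $d(G)\geq3$, the generating graph has no edges, and Lucchini and Nemmi \cite{LN} studied the following substitute.

\begin{defn}
Let $d\geq d(G)$. Join two distinct elements of $G$ if some generating set of cardinality $d$ contains both, and discard the isolated vertices. The resulting graph is denoted by $\Delta_d(G)$, and $\Delta_{d(G)}(G)$ is the rank graph of $G$.
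\end{defn}

As in \cite{LN}, the empty graph counts as connected. Our purpose is to give a short proof of the main result of that paper.

\begin{thm}[{\cite[Theorem 5]{LN}}]\label{main}
If $G$ is a finite group and $d\geq\max\{3,d(G)\}$, then $\Delta_d(G)$ is connected. In particular, every finite group with $d(G)\geq3$ has a connected rank graph.
\end{thm}

Beyond textbook group theory, we use only the next two theorems, once each. Both depend on the classification of the finite simple groups, and both are also needed in \cite{LN}. A group is \emph{monolithic} if it has exactly one minimal normal subgroup.

\begin{thm}[Lucchini and Menegazzo {\cite[Theorem 1.1]{LM}}]\label{lm}
A non-cyclic finite monolithic group $L$ satisfies $d(L)=\max\{2,d(L/\soc L)\}$.
\end{thm}

\begin{thm}[Costantini, Lucchini and Nemmi {\cite[Corollary 3]{CLN}}]\label{cln}
Let $T$ be a finite group with trivial Fitting subgroup and socle $N$. Any two cosets of $N$ which commute in $T/N$ have representatives which commute in $T$.
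\end{thm}

We keep three ideas from \cite{LN}: paths are lifted from quotients by Gasch\"utz's lemma, components are invariant under conjugation, and Theorem \ref{cln} supplies automorphisms with a fixed vertex. The savings come from three changes.

First, an abelian minimal normal subgroup is handled by mixing two generating tuples in three ways (Lemma \ref{abelian}). This replaces the reduction modulo the Frattini subgroup and the count of complements in \cite{LN}, although that count also covers $d=2$.

Second, any two cosets of the non-abelian socle of a monolithic group have representatives which lie in no common proper supplement of the socle (Lemma \ref{pair}). This replaces both the probability bound $53/90$ of Detomi and Lucchini \cite{DL} and the appeal made in \cite{LN} to the details of the proof of Theorem \ref{lm}. The closest earlier statement we know is due to Lucchini and Medina Capilla \cite[Corollary 2.6]{LMC}. They obtain such representatives by reworking the proof in \cite{LM}, under hypotheses on how the two cosets permute the simple factors. We need no such hypotheses, and only the statement of Theorem \ref{lm}.

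Third, we work with a minimal normal subgroup whose centraliser is as small as possible. This gives directly the coordinates that \cite{LN} obtains from the theory of crowns. The analysis of the stabiliser of a component in a wreath product then reduces to the fact that the transpositions along the edges of a connected graph generate the symmetric group.

Section \ref{sec:mono} deals with monolithic groups, and Theorem \ref{main} is proved in Section \ref{sec:conn}.

\section{Generating tuples of monolithic groups}\label{sec:mono}

All groups are finite and maps act on the right. We fix $d\geq3$ and write $\Gen(G)$ for the set of $d$-tuples which generate $G$, repeated entries being allowed. Homomorphisms and congruences are applied to tuples entry by entry. Two tuples $u$ and $v$ are \emph{linked} if $u_i=v_i$ for some $i$.

A \emph{supplement} of a normal subgroup $M$ of $G$ is a subgroup $H$ with $HM=G$. We recall that if $M$ is a non-abelian minimal normal subgroup of $G$, then $G/C_G(M)$ is monolithic and $M$ maps isomorphically onto its socle.

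We start with Gasch\"utz's lemma \cite{Ga}, in the relative form of \cite[Lemma 6]{CLsol}, and include the standard proof.

\begin{lemma}\label{gas}
Let $M\unlhd G$ and $Y\subseteq G$, and suppose that $G$ can be generated by $Y$ and $r$ further elements. If $\gen{Y,g_1,\dots,g_r}M=G$, then $\gen{Y,h_1,\dots,h_r}=G$ for some $h_i\in g_iM$.
\end{lemma}

\begin{proof}
For a supplement $H$ of $M$ containing $Y$, let $f(H)$ count the tuples $(h_1,\dots,h_r)$ with $h_i\in g_iM$ and $\gen{Y,h_1,\dots,h_r}=H$. Summing over the supplements $K$ with $Y\subseteq K\leq H$ gives $\sum_K f(K)=|H\cap M|^r$. By induction on $|H|$, the number $f(H)$ is the same for all $(g_1,\dots,g_r)$ satisfying the hypothesis. For one such tuple, $f(G)>0$.
\end{proof}

In the rest of this section $L$ is a monolithic group with non-abelian socle $N$. In particular $C_L(N)=1$.

\begin{lemma}\label{meet}
Let $\phi\colon H\to L$ be an epimorphism and let $K_1,\dots,K_r$ be normal subgroups of $H$, none contained in $\ker\phi$. Then $(K_1\cap\dots\cap K_r)^\phi\geq N$.
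\end{lemma}

\begin{proof}
Each $K_i^\phi$ contains $N$, so $(K_1\cap K_2)^\phi\geq[K_1^\phi,K_2^\phi]\geq[N,N]=N$. Now use induction on $r$.
\end{proof}

\begin{lemma}\label{pair}
Given $a,b\in L$, there are $a'\in aN$ and $b'\in bN$ such that $L$ is the only supplement of $N$ containing both $a'$ and $b'$.
\end{lemma}

\begin{proof}
Let $H=\gen{a,b}N$. Write $N=N_1\times\dots\times N_r$, where the $N_i$ are minimal normal subgroups of $H$, and put $C_i=C_H(N_i)$. Then $C_1\cap\dots\cap C_r=1$. Choose the numbering so that $|C_1|\leq|C_i|$ for all $i$.

The group $H/C_1$ is monolithic, and $a,b$ generate it modulo its socle $N_1C_1/C_1$. It is therefore $2$-generated, by Theorem \ref{lm}. By Lemma \ref{gas}, after multiplying $a$ and $b$ by elements of $N_1$ we may assume that $\gen{a,b}C_1=H$.

Let $p$ be a prime dividing the order of the simple factors of $N$, and let $P$ be a Sylow $p$-subgroup of $D=N_2\cdots N_r$. By the Frattini argument, some $a'\in aD$ and $b'\in bD$ normalise $P$. Put $K=\gen{a',b'}$. Since $D\leq C_1$, we still have $KC_1=H$. For $i\geq2$, however, $KC_i$ normalises the non-trivial proper subgroup $P\cap N_i$ of $N_i$, so $KC_i\neq H$. Hence
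\[
|K:K\cap C_i|<|H:C_i|\leq|H:C_1|=|K:K\cap C_1|,
\]
and so $K\cap C_i\not\leq C_1$ for $i\geq2$.

Apply Lemma \ref{meet} to the epimorphism $K\to H/C_1$. For each $n\in N_1$ we obtain $k\in K\cap C_2\cap\dots\cap C_r$ with $n^{-1}k\in C_1$. As $n$ also lies in $C_2,\dots,C_r$, we have $n^{-1}k\in C_1\cap\dots\cap C_r=1$. Thus $N_1\leq K$. Since $N_1\unlhd N$, a supplement of $N$ in $L$ which contains $K$ contains all the $L$-conjugates of $N_1$, and these generate $N$.
\end{proof}

Let $X$ be the group of automorphisms of $L$ acting trivially on $L/N$. We regard $N$ as a subgroup of $X$, acting by conjugation. Given $(a_1,\dots,a_d)\in\Gen(L)$, set
\[
\Omega=\{\omega\in\Gen(L)\mid \omega\equiv(a_1,\dots,a_d) \bmod N\}.
\]
The group $X$ acts on $\Omega$.

\begin{prop}\label{omega}
The following hold.
\begin{enumerate}
\item Any two tuples in $\Omega$ are joined by a chain in $\Omega$ whose consecutive terms are linked.
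\item For every $\gamma\in X$ there are $n\in N$ and $\omega\in\Omega$ such that $\gamma n$ fixes the first entry of $\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $a_2'\in a_2N$ and $a_3'\in a_3N$ as in Lemma \ref{pair}. Then
\[
\omega_x=(x,a_2',a_3',a_4,\dots,a_d)\in\Omega\qquad\text{for every }x\in a_1N.
\]
If $\omega,\omega'\in\Omega$ have first entries $x,x'$, then $\omega,\omega_x,\omega_{x'},\omega'$ is a chain as in (1).

For (2), identify $L$ with a subgroup of $\aut(N)$. Then $\gamma$ acts on $L$ as conjugation by its restriction to $N$, which we also call $\gamma$. The subgroup $\gen{L,\gamma}$ of $\aut(N)$ is monolithic with socle $N$, and $[a_1,\gamma]\in N$. By Theorem \ref{cln}, some $x\in a_1N$ commutes with $\gamma n$ for some $n\in N$. Take $\omega=\omega_x$.
\end{proof}

\section{Connectivity of the rank graph}\label{sec:conn}

Let $G$ be a group with $d(G)\leq d$. Linking generates an equivalence relation on $\Gen(G)$, whose equivalence classes we simply call \emph{classes}. We shall show that there is only one. The first two lemmas are versions for tuples of \cite[Lemmas 23 and 21]{LN}.

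\begin{lemma}\label{inner}
An automorphism of $G$ which fixes an entry of $u\in\Gen(G)$ stabilises the class of $u$. Inner automorphisms stabilise every class.
\end{lemma}

\begin{proof}
Automorphisms permute the classes. If $\alpha$ fixes an entry of $u$, then $u^\alpha$ is linked to $u$, which gives the first claim. In particular the class of $u$ is stable under conjugation by each of $u_1,\dots,u_d$, and these elements generate $G$.
\end{proof}

\begin{lemma}\label{lift}
Let $\phi\colon G\to Q$ be an epimorphism. If $\Gen(Q)$ is a single class, then $\phi$ maps every class of $\Gen(G)$ onto $\Gen(Q)$.
\end{lemma}

\begin{proof}
Let $u\in\Gen(G)$ and $w\in\Gen(Q)$ satisfy $w_i=u_i^\phi$ for some $i$. Lemma \ref{gas}, with $Y=\{u_i\}$ and $r=d-1$, gives $v\in\Gen(G)$ with $v^\phi=w$ and $v_i=u_i$. So the image of a class is closed under linking.
\end{proof}

\begin{lemma}\label{abelian}
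Let $M$ be an abelian minimal normal subgroup of $G$. If $u,v\in\Gen(G)$ are congruent modulo $M$, then they lie in the same class.
\end{lemma}

\begin{proof}
As $d\geq3$, each of the tuples
\[
x=(u_1,v_2,v_3,\dots,v_d),\quad y=(u_1,u_2,v_3,\dots,v_d),\quad z=(v_1,u_2,v_3,\dots,v_d)
\]
is linked to both $u$ and $v$. Suppose that none of them generates $G$. Then they generate proper supplements $H_x,H_y,H_z$ of $M$, and these are complements because $M$ is abelian and minimal normal.

Let $R=\{(mg,g,m'g)\mid g\in G,\ m,m'\in M\}\leq G^3$. Since $M$ is abelian, the map
\[
R\to G,\qquad (g_1,g_2,g_3)\mapsto g_1g_2^{-1}g_3,
\]
which sends $(mg,g,m'g)$ to $mm'g$, is a homomorphism. It takes $(x_i,y_i,z_i)$ to $v_i$ for every $i$. These $d$ triples lie in the subgroup $R\cap(H_x\times H_y\times H_z)$, of order $|G:M|$. So $v$ generates a subgroup of order at most $|G:M|$, a contradiction.
\end{proof}

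For the next two lemmas, assume that $G\neq1$ has no abelian minimal normal subgroup. Choose a minimal normal subgroup $M_1$ with $|C_G(M_1)|$ as small as possible. Let $\phi_1$ be the projection of $G$ onto $L=G/C_G(M_1)$, and define $N$ and $X$ as in Section \ref{sec:mono}.

Let $E$ be the set of epimorphisms $\phi\colon G\to L$ such that $g^\phi\equiv g^{\phi_1}\bmod N$ for all $g\in G$. The group $X$ acts on $E$ by composition, and two members of $E$ lie in the same orbit exactly when they have the same kernel. Let $\phi_1,\dots,\phi_\delta$ represent the orbits.

\begin{lemma}\label{coord}
There are minimal normal subgroups $M_1,\dots,M_\delta$ of $G$ such that $\ker\phi_j=C_G(M_j)$. The map $g\mapsto(g^{\phi_1},\dots,g^{\phi_\delta})$ restricts to an isomorphism from $U=M_1\cdots M_\delta$ onto $N^\delta$, taking $M_j$ to the $j$-th factor.
\end{lemma}

\begin{proof}
The centralisers of all the minimal normal subgroups of $G$ intersect trivially, since no minimal normal subgroup centralises itself. By Lemma \ref{meet}, one of them, say $C_G(M_j)$, is contained in $\ker\phi_j$. Equality holds because $|\ker\phi_j|=|C_G(M_1)|\leq|C_G(M_j)|$. The $M_j$ are distinct, so they centralise each other. Thus $\phi_j$ maps $M_j$ isomorphically onto $N$ and is trivial on $M_i$ for $i\neq j$.
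\end{proof}

Fix $u\in\Gen(G)$, and let $\Omega$ be the set attached in Section \ref{sec:mono} to $u^{\phi_1}\in\Gen(L)$. By Lemma \ref{coord}, for any $\omega_1,\dots,\omega_\delta\in\Omega$ there is a unique $d$-tuple $v$ of elements of $G$ with
\[
v\equiv u \bmod U\qquad\text{and}\qquad v^{\phi_j}=\omega_j\quad(1\leq j\leq\delta).
\]
We denote it by $t(\omega_1,\dots,\omega_\delta)$. Its $i$-th entry depends only on the $i$-th entries of $\omega_1,\dots,\omega_\delta$. The following is a form of the generation criterion of Hall \cite{Hall} and of Dalla Volta and Lucchini \cite{DVL}.

\begin{lemma}\label{crit}
The members of $\Gen(G)$ congruent to $u$ modulo $U$ are exactly the tuples $t(\omega_1,\dots,\omega_\delta)$ in which $\omega_1,\dots,\omega_\delta$ lie in distinct $X$-orbits of $\Omega$.
\end{lemma}

\begin{proof}
If $v\equiv u\bmod U$ generates $G$, then each $\omega_j=v^{\phi_j}$ lies in $\Omega$. An equality $\omega_j=\omega_i^\gamma$ with $\gamma\in X$ gives $\phi_j=\phi_i\gamma$, so $i=j$.

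Conversely, let the $\omega_j$ lie in distinct orbits, and let $H$ be the subgroup generated by $t(\omega_1,\dots,\omega_\delta)$. Then $HU=G$ and $H^{\phi_j}=L$ for all $j$. Put $K_j=H\cap\ker\phi_j$. If $K_i=K_j$, then some automorphism of $L$ maps $\omega_i$ to $\omega_j$. It lies in $X$, since $\omega_i\equiv\omega_j\bmod N$, and so $i=j$. Thus the $K_j$ are distinct subgroups of the same order, and $K_j\not\leq K_1$ for $j\geq2$.

Also $H\cap U\not\leq K_1$. Otherwise $hg\mapsto h^{\phi_1}$, for $h\in H$ and $g\in U$, would define a member of $E$ which is trivial on $U$, whereas the kernel of a member of $E$ is one of the $C_G(M_j)$.

By Lemma \ref{meet}, $\phi_1$ maps $(H\cap U)\cap K_2\cap\dots\cap K_\delta=H\cap M_1$ onto $N$. Hence $M_1\leq H$. In the same way $M_j\leq H$ for every $j$, and $H=HU=G$.
\end{proof}

\begin{prop}\label{single}
If $d(G)\leq d$, then $\Gen(G)$ is a single class.
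\end{prop}

\begin{proof}
We use induction on $|G|$, the case $G=1$ being clear. By induction and Lemma \ref{lift}, every class of $\Gen(G)$ maps onto $\Gen(Q)$ under any epimorphism $G\to Q$ with non-trivial kernel. So it is enough to find $u\in\Gen(G)$ and a non-trivial normal subgroup $U$ such that all the generating tuples congruent to $u$ modulo $U$ lie in one class.

If $G$ has an abelian minimal normal subgroup, Lemma \ref{abelian} does this. Otherwise we adopt the notation above. If $\ker\phi_1=1$, then $G=L$ and we conclude by Proposition \ref{omega}(1). Assume from now on that $L$ is a proper quotient of $G$.

\smallskip
\emph{Step 1. The class of a generating tuple $t(\omega_1,\dots,\omega_\delta)$ depends only on the $X$-orbits of $\omega_1,\dots,\omega_\delta$.}

Fix $j$. The map $g\mapsto(gM_j,g^{\phi_j})$ identifies $G$ with the subgroup
\[
\{(gM_j,l)\mid g\in G,\ l\in g^{\phi_j}N\}
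\]
of $G/M_j\times L$. Let $X$ act on $G$ through the second coordinate. Then $\gamma\in X$ changes $t(\omega_1,\dots,\omega_\delta)$ by replacing $\omega_j$ with $\omega_j^\gamma$, and the elements of $N$ act as conjugation by elements of $M_j$.

Let $\Lambda$ be a class, let $\gamma\in X$, and choose $n$ and $\omega$ as in Proposition \ref{omega}(2). As $\ker\phi_j\neq1$, there is $v\in\Lambda$ with $v^{\phi_j}=\omega$, and $\gamma n$ fixes $v_1$. By Lemma \ref{inner}, both $\gamma n$ and $n$ stabilise $\Lambda$. Hence so does $\gamma$, which proves Step 1.

\smallskip
Let $\mathcal O$ be the set of $X$-orbits on $\Omega$. By Lemma \ref{crit} and Step 1, each sequence $(O_1,\dots,O_\delta)$ of distinct orbits determines a class $\Lambda(O_1,\dots,O_\delta)$, and every generating tuple congruent to $u$ modulo $U$ lies in one of these classes.

\smallskip
\emph{Step 2. The class $\Lambda(O_1,\dots,O_\delta)$ does not depend on the sequence.}

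Call two distinct orbits $O,O'$ adjacent if some $\omega\in O$ is linked to some $\omega'\in O'$. By Proposition \ref{omega}(1), this makes $\mathcal O$ a connected graph, so the transpositions of adjacent orbits generate $\sym(\mathcal O)$.

Let $\tau=(O\ O')$ be such a transposition, where $\omega\in O$ and $\omega'\in O'$ have the same $i$-th entry. Choose a representative of every orbit, taking $\omega$ for $O$ and $\omega'$ for $O'$. For each $j$, the representatives of $O_j$ and $O_j^\tau$ have the same $i$-th entry. The generating tuples built from the representatives of $(O_1,\dots,O_\delta)$ and of $(O_1^\tau,\dots,O_\delta^\tau)$ are therefore linked, and
\[
\Lambda(O_1^\tau,\dots,O_\delta^\tau)=\Lambda(O_1,\dots,O_\delta).
\]
Since $\sym(\mathcal O)$ is transitive on the sequences of $\delta$ distinct orbits, Step 2 follows, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
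If $|G|<d$, the graph is empty. Otherwise the entries of any tuple in $\Gen(G)$ lie in a generating set of cardinality exactly $d$, so they belong to one component of $\Delta_d(G)$. Linked tuples give the same component, and every vertex is an entry of some tuple in $\Gen(G)$. By Proposition \ref{single}, there is only one component.
\end{proof}

\end{document}
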